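\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{zprop}{Zero entropy property}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Optimal products of rational matrices]{On the entropy of optimal products of rational matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how complicated the fastest growing products of a finite set of matrices are forced to be. The finiteness conjecture predicted that one of them is always periodic. This is false, and no polynomial bounds their subword complexity in general. We prove that every finite set of rational matrices, in every dimension, attains its joint spectral radius along a stationary switching sequence of entropy zero, that is, one in which the past determines the future. We assume neither positivity, nor invertibility, nor domination, nor genericity. The result extends to arbitrary scalar multiples of matrices with algebraic entries, a class that contains counterexamples to the finiteness conjecture. For invertible matrices in this class we show moreover that every maximizing measure is a limit of maximizing measures of entropy zero.
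\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\{A_1,\ldots,A_m\}\subset\C^{d\times d}$, and for a word $w=a_1\ldots a_n$ write $A_w=A_{a_n}\cdots A_{a_1}$. The fastest exponential growth of these products is given by the \emph{joint spectral radius}
$$\rho(\Sigma)=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{1/n}.$$
Periodic products come arbitrarily close to this rate \cite{BW}, and $\Sigma$ has the \emph{finiteness property} if one of them attains it. Lagarias and Wang \cite{LW} conjectured that this always happens. Counterexamples were found in \cite{BM,BTV,HMST}, among them the pairs
\begin{equation}\label{pair}
\left\{\begin{pmatrix}1&1\\0&1\end{pmatrix},\ \alpha\begin{pmatrix}1&0\\1&1\end{pmatrix}\right\}
\end{equation}
for suitable real $\alpha$. Jungers and Blondel \cite{JB} asked what happens for rational matrices. They reduced the nonnegative case to pairs of binary matrices and settled binary pairs of dimension two. Positive answers are known for some other special families, such as pairs of nonnegative matrices in $SL_2(\Z)$ \cite{PS}.

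Behind these works lies a more basic question: how simple can an optimal product always be taken? Using tensor products of the pairs (\ref{pair}), Hare, Morris and Sidorov \cite{HMS} constructed, for each $p$, a set whose optimal sequences all contain at least $(n+1)^p$ different words of length $n$. They asked whether any nontrivial universal upper bound exists. To our knowledge, no upper bound on the necessary complexity has been available for all sets of rational matrices, or even for all pairs of binary matrices. We give one here, in terms of entropy.

Let $\mu$ be a shift-invariant probability measure on $\{1,\ldots,m\}^{\Z}$, let $x$ be a random sequence with law $\mu$, and write $x_{[i,j)}=x_i\ldots x_{j-1}$. The Lyapunov exponent and the entropy of $\mu$ are
$$\lambda(\mu)=\lim_{n\to\infty}\frac1n\,\E\log\|A_{x_{[0,n)}}\|,\qquad h(\mu)=\lim_{n\to\infty}\frac1n H(x_{[0,n)}),$$
where $H$ is Shannon entropy. Both are affine and upper semicontinuous in the weak-$*$ topology. The measure $\mu$ is \emph{maximizing} if $\lambda(\mu)=\log\rho(\Sigma)$. Maximizing measures form a nonempty compact convex set whose extreme points are its ergodic elements \cite{Mo13}. The finiteness property says that one of them is carried by a periodic orbit. We relax it as follows.

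\begin{zprop}
We say that $\Sigma$ has the \emph{zero entropy property} if it has a maximizing measure $\mu$ with $h(\mu)=0$.
\end{zprop}

In a periodic product the next matrix is determined by boundedly many previous ones. Under a measure of entropy zero it is determined by all the previous ones. The property does not follow from periodic approximation, because a limit of periodic measures can have any entropy. Our main result is the following.

\begin{theo}\label{main}
Every finite set of rational matrices has the zero entropy property. More generally, so does every finite set in which each matrix is a complex multiple of a matrix with algebraic entries.
\end{theo}

We call such matrices \emph{projectively algebraic}. They include the pairs (\ref{pair}) and their tensor products, so in this class zero entropy cannot be replaced by periodicity or by a fixed polynomial bound on complexity. The theorem has the following consequence for a single infinite product.

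\begin{cor}\label{seq}
Let $\Sigma$ be as in Theorem \ref{main}. There are a sequence $x$ and a constant $c>0$ such that
\begin{enumerate}
\item $\|A_{x_{[i,j)}}\|\ge c\,\rho(\Sigma)^{j-i}$ for all $i<j$;
\item for every $\varepsilon>0$ and all large $n$, some list of at most $e^{\varepsilon n}$ words contains $x_{[i,i+n)}$ for a set of positions $i$ of density at least $1-\varepsilon$.
\end{enumerate}
\end{cor}

One cannot expect \emph{all} maximizing measures to have entropy zero: for stochastic matrices every measure is maximizing. For invertible matrices, however, most of them do.

\begin{theo}\label{dense}
For a finite set of invertible projectively algebraic matrices, the measures of entropy zero form a dense $G_\delta$ subset of the maximizing measures.
\end{theo}

The closest earlier result is due to Bochi and Rams \cite{BR}. For $2\times2$ matrices that are dominated and satisfy a non-overlapping condition, they show that all maximizing measures have entropy zero. For certain pairs of $2\times2$ matrices the maximizing measure is known to be Sturmian \cite{BM,HMST,JP,Gao}. For Birkhoff averages, zero entropy and even periodicity are generic \cite{Mo08,Co}. Those last results are proved by perturbation, which is not available for a given set $\Sigma$.

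Theorem \ref{main} needs both the dimension and the set to be finite. Morris \cite{Mo15} constructed pairs of Hilbert space operators whose unique maximizing measure has positive entropy. As for infinite sets, let $f$ be a homeomorphism of a Cantor set $K\subset[0,1]$ all of whose invariant measures have positive entropy, and let $u_\theta=(\cos\theta,\sin\theta)^T$. The maximizing measures of the compact set $\{u_{f(\theta)}u_\theta^T:\theta\in K\}$ are carried by orbits of $f$, and so they all have positive entropy.

The proof has two main parts. In Section \ref{s-state} we attach to a maximizing measure a \emph{state}: a subspace that is moved by the matrices, that certifies optimality, and whose distribution has dimension zero. Any other stationary way of travelling between the same states is again exactly optimal. In Section \ref{s-reroute} we use the arithmetic of the entries to find such a way of travelling that needs very little randomness. Section \ref{s-proof} combines the two parts.

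Several ingredients adapt known ideas. Lemma \ref{entropy} is an elementary relative of the inequalities between entropy and dimension in \cite{LY}. The use of algebraic entries to turn very accurate coincidences into exact ones follows \cite{BG,Ho}, and the simultaneous use of real and $p$-adic joint spectral radii follows Breuillard \cite{Br}. Lemma \ref{liouville} is a quantitative form of Shemesh's criterion \cite{Sh}. Extreme flows on hyperfinite graphs, which appear in Lemma \ref{nilp}, are also used in measurable matching theory \cite{BKS}.

\section{A state for optimal products}\label{s-state}

This section applies to matrices with arbitrary complex entries. We write $I(\cdot\,;\cdot)$ for mutual information, $\KL(\cdot\,\|\,\cdot)$ for relative entropy, and $\sigma$ for the shift. Logarithms are natural, and norms are Euclidean unless stated otherwise. We will use the standard identity
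\begin{equation}\label{future}
H\big(x_{[-n,0)}\mid x_0,x_1,\ldots\big)=n\,h(\mu).
\end{equation}

In order to treat singular matrices later, we allow the switching to be constrained by a graph. A \emph{system} consists of a finite directed graph with edges $1,\ldots,m$, invertible matrices $A_1,\ldots,A_m\in\C^{d\times d}$, and a number $\rho>0$, such that $\rho^{-|w|}\|A_w\|$ is bounded over all paths $w$. The first and last vertices of a path $w$ are denoted by $s(w)$ and $t(w)$. Every invariant measure on bi-infinite paths satisfies $\lambda(\mu)\le\log\rho$, and we call it \emph{optimal} if equality holds.

We embed the projective space of $\C^D$ in a Euclidean space by identifying a line with its orthogonal projector. For a line $U$ and a real number $N>0$, let $[U]_N$ be the cube containing $U$ in the grid of side $e^{-N}$. A random line $U$ is \emph{thin} if
$$H([U]_N)=o(N)\qquad(N\to\infty).$$
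There are $e^{O(N)}$ cubes in all. Hence $U$ is thin if and only if, for every $\varepsilon>0$ and all large $N$, some union of at most $e^{\varepsilon N}$ cubes contains $U$ with probability at least $1-\varepsilon$. It follows that thinness is preserved by conditioning on an event of positive probability, and by applying a linear map whose kernel almost surely does not contain $U$. A subspace $V$ of dimension $r$ is identified with the line $\wedge^rV$, so these notions apply to random subspaces too.

Knowing a thin state does not help to predict a process.

\begin{lem}\label{entropy}
Let $(w_j,V_j)_{j\in\Z}$ be a stationary process in which $w_j$ takes finitely many values, $V_0$ is thin, and $V_{j+1}=B_{w_j}V_j$ for given invertible matrices $B_w$. Then the entropy rate of $(w_j)$ is at most $H(w_0\mid V_0)$.
\end{lem}

\begin{proof}
Choose $K\ge1$ such that each $B_w$ is $e^{K-1}$-Lipschitz on projective space. Let $\mathcal Q$ be a finite partition of this space such that $V_0$ is almost surely interior to its cell $\mathcal Q(V_0)$. For $0\le j<n$, the data $[V_0]_{Kn},w_0,\ldots,w_{j-1}$ determine a point at distance $O(e^{-n})$ from $V_j$. By stationarity this point lies in $\mathcal Q(V_j)$ with probability $1-o(1)$, uniformly in $j$. The chain rule and Fano's inequality give
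$$H(w_0,\ldots,w_{n-1})\le H([V_0]_{Kn})+n\big(H(w_0\mid\mathcal Q(V_0))+o(1)\big).$$
Divide by $n$ and let $n\to\infty$. Then let $\mathcal Q$ run through a refining sequence of such partitions with diameters tending to zero.
\end{proof}

Given a system, we define matrices acting on $\C^{d^2}\oplus\C$ by
$$B_a=(\rho^{-2}A_a\otimes\overline{A_a})\oplus 1 .$$
We call a subspace $V$ of this space a \emph{state} if the affine space $\{z:(z,1)\in V\}$ is nonempty and does not contain $0$. States certify optimality in the following sense.

\begin{lem}\label{cert}
Let $(w_j,V_j)_{j\in\Z}$ be a stationary process in which the $w_j$ are consecutive paths of length $\ell$, the $V_j$ are states, and $V_{j+1}=B_{w_j}V_j$. Concatenate the $w_j$ and shift the result by an independent uniform element of $\{0,\ldots,\ell-1\}$. The invariant measure so obtained is optimal.
\end{lem}

\begin{proof}
Let $\Delta(V)=\min\{\|z\|:(z,1)\in V\}$, which is positive and finite. For $w=w_0\ldots w_{n-1}$ the equality $V_n=B_wV_0$ gives
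$$\rho^{-2n\ell}\|A_w\|^2\ge\Delta(V_n)/\Delta(V_0).$$
By stationarity, the logarithm of the right-hand side is $o(n)$ in probability. The random variables $n^{-1}\log\|A_w\|$ are uniformly bounded, so the Lyapunov exponent is at least $\log\rho$.
\end{proof}

We now construct a thin state.

\begin{prop}\label{state}
Let $\mu$ be an ergodic optimal measure whose top Lyapunov exponent is simple. There is a state $V(x)$ of constant dimension, depending measurably on $x_0,x_1,\ldots$ only, which is thin and satisfies $V(\sigma x)=B_{x_0}V(x)$ almost surely.
\end{prop}

\begin{proof}
After rescaling we may assume $\rho=1$. For a vertex $s$, let $\|u\|_s$ be the supremum of $\|A_wu\|$ over all paths starting at $s$, including the empty path. These are norms, and $\|A_au\|_{t(a)}\le\|u\|_{s(a)}$ for every edge $a$.

By the Oseledets theorem, $\C^d$ splits equivariantly into a line with exponent $0$ and a hyperplane with negative exponents. Choose $v(x)$ on the line with $\|v(x)\|_{s(x_0)}=1$. The function $\log\|A_{x_0}v(x)\|_{s(x_1)}$ is nonpositive and has mean $\lambda(\mu)=0$, so it vanishes almost surely. Thus $A_{x_0}v(x)$ equals $v(\sigma x)$ up to a scalar of modulus one, and
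$$\hat v(x)=(v(x)\otimes\overline{v(x)},1)\quad\text{satisfies}\quad B_{x_0}\hat v(x)=\hat v(\sigma x).$$
Let $\mathcal F$ be the $\sigma$-algebra generated by $x_0,x_1,\ldots$. We define $V(x)$ as the linear span of the support of the conditional law of $\hat v$ given $\mathcal F$.

The subspace $B_{x_0}^{-1}V(\sigma x)$ is $\mathcal F$-measurable and almost surely contains $\hat v(x)$. It therefore contains $V(x)$. In particular $\dim V(x)\le\dim V(\sigma x)$. By invariance and ergodicity the dimension is a constant $r$, and so $V(\sigma x)=B_{x_0}V(x)$.

Next consider the seminorm $u\mapsto\lim_n\|A_{x_{[0,n)}}u\|_{s(x_n)}$. It is $\mathcal F$-measurable, vanishes on a hyperplane, and equals $1$ at $v(x)$. Its square is thus $\phi_x(u\otimes\bar u)$ for an $\mathcal F$-measurable linear form $\phi_x$, and
$$\hat v(x)\in V(x)\subset\{(z,\zeta):\phi_x(z)=\zeta\}.$$
This shows that $V(x)$ is a state.

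It remains to prove thinness. Up to a scalar of modulus one, $v(x)$ is the image of a bounded vector under $A_{x_{[-n,0)}}$. The second singular value of this matrix is exponentially small with probability tending to one, so $v(x)$ is exponentially close to its top left singular direction. Hence there are $c>0$ and functions $\hat v_n$ of the word $x_{[-n,0)}$ such that
\begin{equation}\label{approx}
\Pr\big(\|\hat v-\hat v_n\|\le e^{-2cn}\big)\to1 .
\end{equation}

Fix $\varepsilon>0$, and draw $k$ copies of the past of $x$, conditionally independent given $\mathcal F$. Infinitely many conditional samples of $\hat v$ almost surely span $V$. So, if $k$ is large, then with probability at least $1-\varepsilon$ some $r$ of our $k$ samples have an exterior product of norm at least $1/k$. Fix such a $k$, and let $Y_n$ record the last $n$ letters of each of the $k$ pasts. By (\ref{future}),
$$I(Y_n;\mathcal F)\le kH(x_{[-n,0)})-kn\,h(\mu)=o(n).$$
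From $Y_n$ we compute $k$ vectors $\hat v_n$, and we select $r$ of them with the largest exterior product. By (\ref{approx}), for large $n$ their span is within $e^{-cn}$ of $V$ with probability at least $1-2\varepsilon$. Since $V$ is $\mathcal F$-measurable,
$$H([V]_{cn})\le I(Y_n;\mathcal F)+H([V]_{cn}\mid Y_n)\le o(n)+O(\varepsilon n),$$
where the last constant does not depend on $\varepsilon$. Thus $V$ is thin.
\end{proof}

\section{Rerouting for rational matrices}\label{s-reroute}

Throughout this section we fix invertible $D\times D$ matrices $C_1,\ldots,C_m$ with algebraic entries. A \emph{transition} of length $\ell$ is a random triple $X=(U,w,U')$, where $U$ is a line in $\C^D$, $w$ is a word of length $\ell$, and $U'=C_wU$. We put
$$J(X)=I(w;U)+I(w;U').$$
A \emph{rerouting} of $X$ is a transition $(\tilde U,\tilde w,\tilde U')$ such that $\tilde U$ has the law of $U$, $\tilde U'$ has the law of $U'$, and $\tilde w$ takes its values in the support of $w$. Let $R(X)$ be the infimum of $H(\tilde w\mid\tilde U)$ over all reroutings. Trivially $R(X)\le\ell\log m$. Our aim is the following bound.

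\begin{theo}\label{reroute}
For every $\varepsilon>0$ there is a constant $K$ such that every transition $X$ with $U$ thin, of any length $\ell$, satisfies
$$R(X)\le\varepsilon\ell+K\,(J(X)+1).$$
\end{theo}

We may assume that the $C_a$ are rational. Indeed, if their entries lie in a number field $\mathbb K$, they act $\Q$-linearly on $\mathbb K^D$, and the given action on $\C^D$ is a direct summand of $\mathbb K^D\otimes_\Q\C$.

We will repeatedly split transitions. If $\tau$ is a finite-valued function of $X$, let $X_\tau$ be $X$ conditioned on the value of $\tau$. A mixture of reroutings of the $X_\tau$, with the same weights, is a rerouting of $X$. Together with the chain rule this gives
\begin{equation}\label{split}
R(X)\le H(\tau)+\E R(X_\tau),\qquad \E J(X_\tau)\le J(X)+2H(\tau),
\end{equation}
and also
\begin{equation}\label{splitw}
\E J(X_\tau)\le J(X)\quad\text{if $\tau$ is a function of $w$.}
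\end{equation}

There are three steps. We first reroute transitions that are governed by a nilpotent group. We then split an arbitrary transition into pieces whose matrices are well spread. Finally we show that a well spread piece is, up to a small error and a further splitting, of the nilpotent kind.

For the first step we use a theorem of Jackson, Kechris and Louveau \cite{JKL}: \emph{the orbit relation of a Borel action of a finitely generated nilpotent group on a standard Borel space is an increasing union of Borel equivalence relations with finite classes.}

\begin{lem}\label{nilp}
Suppose that $U$ almost surely lies in a fixed subspace, and that for some word $w_0$ the matrices $C_{w_0}^{-1}C_w$, with $w$ in the support, preserve this subspace and generate a nilpotent group on it. Then $R(X)\le J(X)+5$.
\end{lem}

\begin{proof}
Suppose first that $U$ and $C_{w_0}^{-1}U'$ are almost surely equivalent under a Borel equivalence relation with finite classes. Their class $Z$ is a function of $U$, and also a function of $U'$. Given $Z$, the transition is a probability $\pi$ on the edges $(u,w,u')$ of a finite bipartite multigraph, where we keep only edges of positive probability. Let $a(u)$ and $b(u')$ be its marginals, and give each edge the cost $|\log a(u)-\log b(u')|$.

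We have $\Pr(w\mid U)=\pi/a(U)$ and $\Pr(w\mid U')=\pi/b(U')$. The cost is therefore at most
$$\left|\log\frac{\Pr(w\mid U)}{\Pr(w)}\right|+\left|\log\frac{\Pr(w\mid U')}{\Pr(w)}\right|.$$
The two logarithms have means $I(w;U)$ and $I(w;U')$. Their negative parts have means at most $1/e$, because $y\log(1/y)\le1/e$. So the mean cost is at most $J(X)+2$.

For each $Z$, consider the polytope of probabilities on the edges with marginals $a$ and $b$, and choose an extreme point $\tilde\pi$ of least mean cost. Its support is a forest, since along a cycle we could alternately add and subtract a small mass. There are finitely many forests and each supports at most one point of the polytope, so the choice can be made measurably in $Z$. This defines a rerouting.

Root each tree of the forest and assign to each edge its endpoint farther from the root. The assignment is injective, so the numbers $\frac12\min(a(u),b(u'))$ have sum at most one over the forest. By Gibbs' inequality,
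$$H(\tilde\pi)\le\E_{\tilde\pi}\log\frac{2}{\min(a,b)}\le H(a)+\log2+\E_{\tilde\pi}|\log a-\log b|.$$
Subtracting $H(a)$ and averaging over $Z$, we get $R(X)\le J(X)+2+\log2$.

In general, the theorem quoted above provides a relation with finite classes under which $U$ and $C_{w_0}^{-1}U'$ are equivalent with probability as close to one as we wish. Split $X$ according to this event and use the trivial bound on its complement. By (\ref{split}) we obtain $R(X)\le J(X)+2+4\log2$.
\end{proof}

For the second step, let $\mathcal P$ consist of $\infty$ and of the primes that divide a denominator of some $C_a$ or $C_a^{-1}$. For $p\in\mathcal P$, let $|\cdot|_p$ be the corresponding absolute value on $\Q$ and $\|\cdot\|_p$ the maximum norm in standard coordinates. A \emph{$p$-seminorm} on a rational vector space is a seminorm with respect to $|\cdot|_p$.

Let $\nu$ be a probability on words of length $\ell$, with support $\mathcal W$. We say that $\nu$ is \emph{$(\eta,\gamma)$-spread} if, for every $p\in\mathcal P$, every $p$-seminorm $\Phi$ on $\Q^{D\times D}$, and either choice of sign,
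\begin{equation}\label{spread}
\nu\Big\{w:\ \Phi(C_w^{\pm1})<e^{-\eta\ell}\max_{w'\in\mathcal W}\Phi(C_{w'}^{\pm1})\Big\}\le e^{-\gamma\ell}.
\end{equation}

\begin{lem}\label{decomp}
For every $\eta>0$ there are $\gamma>0$ and $\ell_0$ with the following property. For every random word $w$ of length $\ell\ge\ell_0$, there is a function $\tau$ of $w$ with $H(\tau)\le\eta\ell+1$ such that all conditional laws of $w$ given $\tau$ are $(\eta,\gamma)$-spread.
\end{lem}

\begin{proof}
Let $\mathcal W$ be a nonempty subset of the support. For each sign let $r$ be the dimension of the span of the matrices $C_w^{\pm1}$, $w\in\mathcal W$. For each sign and each $p\in\mathcal P$ define the \emph{volume}
$$\max_{w_1,\ldots,w_r\in\mathcal W}\|C_{w_1}^{\pm1}\wedge\dots\wedge C_{w_r}^{\pm1}\|_p,$$
where matrices are regarded as vectors in $\Q^{D^2}$. All numerators and denominators involved are at most $e^{O(\ell)}$. So each volume lies between $e^{-c\ell}$ and $e^{c\ell}$, with $c$ depending only on the $C_a$.

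If the law of $w$ conditioned on $\mathcal W$ violates (\ref{spread}), replace $\mathcal W$ by the subset $\mathcal W'$ that appears there. This keeps at least a fraction $e^{-\gamma\ell}$ of the mass. Suppose that neither of the two dimensions drops. Then no volume increases, and we claim that the volume with the offending sign and $p$ is divided by at least $e^{\eta\ell}/D^2$. Indeed, let $Z_1,\ldots,Z_r$ be matrices attaining this volume for $\mathcal W'$, and let $Z=\sum y_iZ_i$ be the matrix that maximizes $\Phi$ over $\mathcal W$. As $\Phi(Z_i)<e^{-\eta\ell}\Phi(Z)$, some $|y_i|_p$ is at least $e^{\eta\ell}/r$. Replacing $Z_i$ by $Z$ multiplies the exterior product by $y_i$, which proves the claim.

Choose $\ell_0$ with $e^{\eta\ell_0/2}\ge D^2$. The number of successive replacements is then bounded by a number $T$ that depends only on $\eta$ and the $C_a$. Put $\gamma=\eta/T$. We have shown that every $\mathcal W$ has a subset, carrying at least a fraction $e^{-\eta\ell}$ of its mass, on which the conditional law is spread.

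Remove such subsets one after the other until the support is exhausted, and let $\tau$ be the stage at which $w$ is removed. Then $\E\tau\le e^{\eta\ell}$. A positive integer random variable has entropy at most $1+\log\E\tau$, and the lemma follows.
\end{proof}

For the third step, consider a transition $X$ in which $w$ has an $(\eta,\gamma)$-spread law $\nu$ with support $\mathcal W$. The set
$$\mathcal G=\{C_{w'}^{-1}C_w:\ w,w'\in\mathcal W\}$$
contains the identity and is closed under inversion. By a \emph{module} we mean a quotient of two $\mathcal G$-invariant subspaces of $\Q^D$. For a module $E$, let $\rho_p(E)$ be the joint spectral radius of $\mathcal G$ on $E$, computed with respect to $|\cdot|_p$. We call $E$ \emph{slow} if
$$\rho_p(E)\le e^{3\eta\ell}\quad\text{for all }p\in\mathcal P.$$
The joint spectral radius of a block triangular set is the largest of those of its diagonal blocks, for any absolute value. Hence $\Q^D$ has a largest slow submodule $M$, and $\Q^D/M$ has no nonzero slow submodule. We write $M_\C$ for the complex span of $M$. The next lemma brings $M$ within reach of Lemma \ref{nilp}.

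\begin{lem}\label{slow}
The set $\mathcal W$ can be divided into at most $e^{c_1(\eta\ell+1)}$ classes so that, for each class, the matrices $C_{w'}^{-1}C_w$ with $w,w'$ in the class generate a nilpotent group on $M$. The constant $c_1$ depends only on $D$ and $|\mathcal P|$.
\end{lem}

\begin{proof}
We restrict all matrices to $M$. The algebra $\mathcal B$ generated by $\mathcal G$ has a basis of at most $D^2$ elements $b_i$, each a product of $D^2$ elements of $\mathcal G$. Fix $w_0\in\mathcal W$, put $g_w=C_{w_0}^{-1}C_w$, and classify $w$ by the rational numbers $\tr(g_wb_i)$.

These traces are sums of eigenvalues. They are therefore integral at primes outside $\mathcal P$, and for $p\in\mathcal P$ their absolute values are at most $Y=De^{3\eta\ell(D^2+1)}$. Such rationals have a common denominator at most $Y^{|\mathcal P|-1}$, so there are at most $3Y^{|\mathcal P|}$ of them. This bounds the number of classes.

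If $w$ and $w'$ are in the same class, then $g_w-g_{w'}$ belongs to the two-sided ideal
$$\mathcal N=\{z\in\mathcal B:\tr(zb)=0\text{ for all }b\in\mathcal B\}.$$
All powers of an element of $\mathcal N$ have trace zero. So $\mathcal N$ consists of nilpotent matrices, and is a nilpotent ideal. Thus $C_{w'}^{-1}C_w=g_{w'}^{-1}g_w$ lies in the nilpotent group $\Id+\mathcal N$.
\end{proof}

It remains to show that a thin $U$ mostly lies in $M_\C$. For this we need an elementary Diophantine fact.

\begin{lem}\label{liouville}
For every $r\ge1$ there is $c(r)>0$ with the following property. Let $\mathcal A$ be a set of rational $r\times r$ matrices with norms at most $\Theta$ and with a common denominator at most $\Theta$, where $\Theta\ge2$. Suppose that $u\in\C^r$ is a unit vector such that $au$ is within $\Theta^{-c(r)}$ of the line $\C u$ for every $a\in\mathcal A$. Then $\mathcal A$ preserves a nonzero subspace of $\Q^r$ on which its elements commute.
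\end{lem}

\begin{proof}
Let $F_j\subset\Q^r$ be the common kernel of the matrices $(aa'-a'a)b$, where $a,a'\in\mathcal A$ and $b$ is a product of at most $j$ elements of $\mathcal A$. Then $F_{j+1}=\{f\in F_0:\mathcal Af\subset F_j\}$. This decreasing sequence is therefore constant from $j=r$ on. So $F_r$ is invariant, and the elements of $\mathcal A$ commute on it.

Suppose that $F_r=0$. Then some $r$ rows of the matrices defining $F_r$ form an invertible matrix $Z$. We have $|\det Z|\ge\Theta^{-r(r+2)}$ and $\|Z\|\le\Theta^{O(1)}$, and hence $\|Zu\|\ge\Theta^{-O(1)}$, with constants depending only on $r$. On the other hand, each $a\in\mathcal A$ acts on $u$ as a scalar of modulus at most $\Theta$, up to an error $\Theta^{-c(r)}$. Scalars commute, so $\|Zu\|\le\Theta^{O(1)-c(r)}$. This is a contradiction if $c(r)$ is large.
\end{proof}

\begin{prop}\label{key}
If $U$ is thin and the law of $w$ is $(\eta,\gamma)$-spread, then
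$$\Pr(U\not\subset M_\C)\le\frac{c_2\,(J(X)+3)}{\eta\gamma\ell},$$
where $c_2$ depends only on the $C_a$.
\end{prop}

\begin{proof}
Let $\Omega$ be the event $U\not\subset M_\C$, suppose that its probability $\beta$ is positive, and write $J=J(X)$. We will construct random products of elements of $\mathcal G$ that do not expand a certain vector of $Q=\Q^D/M$, and then compare this with the expansion forced by (\ref{spread}). The length $\ell$ is fixed throughout.

\emph{Step 1: commuting products.} The subspace $C_wM$ is the same for all $w\in\mathcal W$. So $\Omega$ is determined by $U$ and also by $U'$, and conditioning on $\Omega$ does not change the law of $w$ given either of them.

Draw $U_0$ from the law of $U$ given $\Omega$, and follow the transition alternately forwards and backwards. That is, for odd $i$ draw $w_i$ from the law of $w$ given $U=U_{i-1}$ and put $U_i=C_{w_i}U_{i-1}$. For even $i$ draw $w_i$ from the law of $w$ given $U'=U_{i-1}$ and put $U_i=C_{w_i}^{-1}U_{i-1}$. The lines $U_i$ have alternately the laws of $U$ and of $U'$ given $\Omega$. For $\mathbf w=(w_1,\ldots,w_{2k})$ let
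$$g(\mathbf w)=C_{w_{2k}}^{-1}C_{w_{2k-1}}\cdots C_{w_2}^{-1}C_{w_1},$$
so that $U_{2k}=g(\mathbf w)U_0$. The conditional law of $w_i$ has mean relative entropy with respect to $\nu$ at most $I(w;U)/\beta$ for odd $i$, and at most $I(w;U')/\beta$ for even $i$. By the chain rule,
\begin{equation}\label{kl}
\E\,\KL\big(\mathrm{law}(\mathbf w\mid U_0)\,\big\|\,\nu^{\otimes2k}\big)\le kJ/\beta .
\end{equation}

Fix a basis of $Q$ and let $r=\dim Q$. There is $K_0\ge1$, independent of $k$, such that the matrices $g(\mathbf w)^{\pm1}$ and $g(\mathbf w')^{-1}g(\mathbf w)$ on $Q$ have norms and a common denominator at most $\Theta=e^{K_0k}$. Let $N=(c(r)+3)K_0k$. The image $\bar U_{2k}$ of $U_{2k}$ in $Q\otimes\C$ is thin and its law does not depend on $k$. We can therefore fix a large $k$ with $H([\bar U_{2k}]_N)\le k$.

Conditioning also on $[\bar U_{2k}]_N$ increases the left-hand side of (\ref{kl}) by at most $k$. Choosing suitable values of $U_0$ and of this cube, we obtain a unit vector $u\in Q\otimes\C$ and a probability $\kappa$ on $\mathcal W^{2k}$ such that
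\begin{equation}\label{kappa}
\KL(\kappa\,\|\,\nu^{\otimes2k})\le k(J/\beta+1),
\end{equation}
and such that the lines through $g(\mathbf w)u$, for $\mathbf w$ in the support of $\kappa$, all lie in one cube of side $e^{-N}$.

Fix $\mathbf w_0$ in this support, and let $a(\mathbf w)=g(\mathbf w_0)^{-1}g(\mathbf w)$ for $\mathbf w$ in the support. The distance from $a(\mathbf w)u$ to $\C u$ is $O(\Theta^2e^{-N})$, which is at most $\Theta^{-c(r)}$ since $k$ is large. By Lemma \ref{liouville}, the $a(\mathbf w)$ preserve a nonzero subspace $F\subset Q$ on which they commute.

Choose $f\ne0$ in $F$, and let $E\subset Q$ be the module generated by $f$. It is not slow, so $\rho_p(E)>e^{3\eta\ell}$ for some $p\in\mathcal P$. For the rest of the proof, $\|\cdot\|$ is the quotient norm on $Q$ induced by $\|\cdot\|_p$. In this norm every element of $\mathcal G$ has operator norm at most $e^{c_2\ell}$, where $c_2>0$ depends only on the $C_a$.

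\emph{Step 2: an upper bound on growth.} Draw $\mathbf w_1,\mathbf w_1',\ldots,\mathbf w_n,\mathbf w_n'$ independently with law $\kappa$. Reverse the order of the $2k$ words in each $\mathbf w_j'$, and concatenate these $2n$ lists. We get a random list of $2L$ words, where $L=2kn$. By (\ref{kappa}), its relative entropy with respect to $\nu^{\otimes2L}$ is at most $L(J/\beta+1)$. Its alternating product is
$$G=a(\mathbf w_n')^{-1}a(\mathbf w_n)\cdots a(\mathbf w_1')^{-1}a(\mathbf w_1).$$
On $F$ the factors commute, so we can collect them into powers of the finitely many matrices $a(\mathbf w)$. Each exponent is a sum of $n$ independent bounded variables of mean zero. Hence
\begin{equation}\label{upper}
\E\log\|Gf\|\le O(\sqrt n)\qquad(n\to\infty).
\end{equation}

\emph{Step 3: a lower bound on growth.} Write $G=Z_{2L}\cdots Z_1$, where $Z_i$ is the matrix of the $i$-th word of the list if $i$ is odd, and its inverse if $i$ is even. Lift $f$ to $\tilde f\in\Q^D$ and put
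$$\Phi_i=\max\|Z'_{2L}\cdots Z'_{i+1}Z_i\cdots Z_1\tilde f+M\|.$$
Here $Z'_j$ ranges over the $C_w$ for odd $j$ and over the $C_w^{-1}$ for even $j$, with $w\in\mathcal W$. Thus $\Phi_{2L}=\|Gf\|$ and $\Phi_0=\max_{g\in\mathcal G^L}\|gf\|$. As $\mathcal G^Df$ spans $E$, we have
\begin{equation}\label{start}
\liminf_{n\to\infty}\frac1L\log\Phi_0\ge\log\rho_p(E)>3\eta\ell .
\end{equation}

We claim that $\Phi_i\ge e^{-c_2\ell}\Phi_{i-1}$ for all $i$. Let $Z'_i,\ldots,Z'_{2L}$ attain $\Phi_{i-1}$. If $i<2L$, continue after $Z_i$ with the factors $Z_i^{-1},Z'_i,\ldots,Z'_{2L-2}$. This gives the maximizing product without its last two factors, and $Z'_{2L}Z'_{2L-1}\in\mathcal G$. If $i=2L$, the two products differ by $Z'_{2L}Z_{2L}^{-1}\in\mathcal G$. The claim follows.

Call $i$ \emph{bad} if $\Phi_i<e^{-\eta\ell}\Phi_{i-1}$. Given the first $i-1$ words, $\Phi_i$ is a $p$-seminorm of $Z_i$, and its maximum over the allowed values of $Z_i$ is $\Phi_{i-1}$. By (\ref{spread}), the words that make $i$ bad have $\nu$-measure at most $e^{-\gamma\ell}$. Any probability $\nu'$ and any set $S$ satisfy
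$$\nu'(S)\log\frac1{\nu(S)}\le\KL(\nu'\,\|\,\nu)+\log2 .$$
We apply this to the conditional law of each word and sum over $i$. By the chain rule, the expected number of bad indices is at most $L(J/\beta+3)/(\gamma\ell)$. Therefore
$$\E\log\|Gf\|\ge\log\Phi_0-2L\eta\ell-c_2L(J/\beta+3)/\gamma .$$
Divide by $L$ and let $n\to\infty$. By (\ref{upper}) and (\ref{start}) we get $\eta\ell\le c_2(J/\beta+3)/\gamma$. Since $\beta\le1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reroute}]
Let $\eta=\varepsilon/(3c_1+1)$, and take $\gamma$ and $\ell_0$ from Lemma \ref{decomp}. For $\ell<\ell_0$ the trivial bound suffices, so let $\ell\ge\ell_0$.

Suppose first that the law of $w$ is spread. Split $X$ according to the class of $w$ in Lemma \ref{slow} and to whether $U\subset M_\C$. This splitting has entropy at most $H_1=c_1(\eta\ell+1)+\log2$. We apply Lemma \ref{nilp} to the pieces with $U\subset M_\C$, and the trivial bound to the others. By (\ref{split}) and Proposition \ref{key},
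\begin{align*}
R(X)&\le3H_1+J(X)+5+\Pr(U\not\subset M_\C)\,\ell\log m\\
&\le3c_1\eta\ell+K'(J(X)+1),
\end{align*}
where $K'$ depends only on $\eta$ and the $C_a$.

In general, split $X$ by the function $\tau$ of Lemma \ref{decomp}. In each piece $U$ is still thin. By (\ref{split}) and (\ref{splitw}),
$$R(X)\le\eta\ell+1+3c_1\eta\ell+K'(J(X)+1),$$
and we take $K\ge K'+1$.
\end{proof}

\section{The zero entropy property for rational matrices}\label{s-proof}

We first combine the two previous sections for systems, and then reduce an arbitrary set of matrices to a system.

\begin{theo}\label{graph}
In a system with projectively algebraic matrices, the measures of entropy zero form a dense $G_\delta$ subset of the optimal measures.
\end{theo}

\begin{proof}
The optimal measures form a compact face of the set of invariant measures. Those with $h<\delta$ form an open subset of this face. By Baire's theorem it suffices to show that this subset is dense for each $\delta>0$. Since $h$ is affine, the Krein--Milman theorem reduces this to approximating an ergodic optimal measure $\mu$.

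Let $k$ be the multiplicity of the top Lyapunov exponent of $\mu$, and replace $A_a$ and $\rho$ by $\wedge^kA_a$ and $\rho^k$. We get a projectively algebraic system for which $\mu$ is optimal and has a simple top exponent. Its optimal measures are optimal for the original system, because $\|\wedge^kA\|\le\|A\|^k$. We may thus assume that Proposition \ref{state} applies.

Write $A_a=\alpha_aG_a$, where $G_a$ has algebraic entries. Then $B_a=C_aS_a$ with
$$C_a=(G_a\otimes\overline{G_a})\oplus1,\qquad S_a=(|\alpha_a|^2\rho^{-2}\,\Id)\oplus1 .$$
The $C_a$ have algebraic entries, and so do the exterior powers through which they act on states. The $S_a$ commute with all these matrices. Hence $B_w=C_wS_w$, where $S_w$ depends only on how often each letter occurs in $w$.

Fix $\varepsilon>0$ and $n\ge1$, and let $\ell\to\infty$. Put $w=x_{[0,\ell)}$, $V=V(x)$ and $V'=V(\sigma^\ell x)$. We have $H(w\mid V)\ge\ell h(\mu)$ by Lemma \ref{entropy}, and $H(w\mid V')\ge\ell h(\mu)$ by (\ref{future}). As $H(w)=\ell h(\mu)+o(\ell)$, it follows that
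\begin{equation}\label{small}
I(w;V)+I(w;V')=o(\ell).
\end{equation}

Let $\tau(w)$ record the vertices $s(w)$ and $t(w)$, together with the number of occurrences in $w$ of each word of length at most $n$. Then $H(\tau)=O(\log\ell)$. Given $\tau$, the matrix $S_w$ is constant and $(S_wV,w,V')$ is a transition whose first term is thin. We reroute each of these transitions by Theorem \ref{reroute}, undo the constant matrix $S_w$, and mix the results. By (\ref{splitw}) and (\ref{small}) we obtain a random triple $(\tilde V,\tilde w,\tilde V')$ such that:
\begin{itemize}
\item $\tilde w$ is a path of length $\ell$, and $\tilde V'=B_{\tilde w}\tilde V$;
\item $(\tau(\tilde w),\tilde V)$ has the law of $(\tau(w),V)$, and $(\tau(\tilde w),\tilde V')$ has the law of $(\tau(w),V')$;
\item $H(\tilde w\mid\tilde V)\le\varepsilon\ell+o(\ell)$.
\end{itemize}

The pairs $(s(w),V)$ and $(t(w),V')$ have the same law, by invariance of $\mu$. So the same is true of $(s(\tilde w),\tilde V)$ and $(t(\tilde w),\tilde V')$. Consequently there is a stationary Markov chain on pairs consisting of a vertex and a state, each step of which has the law of our triple. Concatenate the paths of this chain and shift at random, as in Lemma \ref{cert}, and call the resulting measure $\tilde\mu$.

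By Lemma \ref{cert} the measure $\tilde\mu$ is optimal. The state $\tilde V$ is thin because it has the law of $V$, so Lemma \ref{entropy} gives $h(\tilde\mu)\le\varepsilon+o(1)$. Finally, $\tau(\tilde w)$ has the law of $\tau(w)$, so the probabilities of any word of length $n$ under $\mu$ and $\tilde\mu$ differ by at most $n/\ell$. As $\varepsilon$ and $n$ were arbitrary, this is the required approximation.
\end{proof}

Now let $\Sigma$ be a finite set of projectively algebraic matrices, and let $\rho=\rho(\Sigma)$. If $\rho=0$ every measure is maximizing, so we assume $\rho>0$. An algebraic change of basis puts $\Sigma$ in block triangular form with diagonal blocks that are irreducible over the algebraic numbers. By Burnside's theorem they are irreducible over $\C$. We use three standard facts; see \cite{Ju} and \cite[Section 3]{Mo13}. The number $\rho$ is the largest joint spectral radius of a diagonal block. The exponent of an ergodic measure is the largest of its exponents on the diagonal blocks. An irreducible set with joint spectral radius $\rho>0$ has an \emph{extremal norm}, that is, a vector norm for which all its matrices have operator norm at most $\rho$.

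\begin{proof}[Proof of Theorem \ref{dense}]
An ergodic maximizing measure is maximizing for some diagonal block with joint spectral radius $\rho$. This block is a system on a graph with one vertex, and its optimal measures are maximizing for $\Sigma$. By Theorem \ref{graph}, our measure is a limit of maximizing measures of entropy zero. Density follows by taking convex combinations, and the $G_\delta$ property follows from the upper semicontinuity of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We replace $\Sigma$ by a diagonal block with the same joint spectral radius, and work with an extremal norm. For every $n$ some word $w$ of length $n$ satisfies $\|A_w\|=\rho^{|w|}$, and this equality passes to the factors of $w$. By compactness, the sequences all of whose factors satisfy it form a nonempty closed invariant set. Let $\mathcal X$ be a minimal closed invariant subset.

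Let $r\ge1$ be the least rank of $A_w$ over the words $w$ of $\mathcal X$. By minimality there is $N$ such that a word of rank $r$ occurs inside every word of $\mathcal X$ of length $N$. So all words of $\mathcal X$ of length at least $N$ have rank exactly $r$.

Consider the graph whose vertices are the words of $\mathcal X$ of length $N$, with an edge from $u$ to $u'$ for each word $ua=bu'$ of $\mathcal X$ of length $N+1$. For such an edge,
$$A_a(\im A_u)=\im A_{ua}\subset\im A_{u'},$$
and all these spaces have dimension $r$. Thus $A_a$ is an isomorphism from $\im A_u$ onto $\im A_{u'}$. In bases with algebraic coordinates it is an invertible projectively algebraic matrix, which we attach to the edge.

The product along a path that starts at $u$ and appends the word $w$ is the restriction of $A_w$ to $\im A_u$. Its norm is at most $\rho^{|w|}$, so we have a system. If $uw$ is a word of $\mathcal X$, its norm is at least $\|A_{uw}\|/\|A_u\|=\rho^{|w|}$. So any invariant measure on $\mathcal X$ gives an optimal measure of the system. By Theorem \ref{graph} the system then has an optimal measure of entropy zero. Replacing each edge by the letter it appends does not increase the entropy and does not decrease the exponent. This gives a maximizing measure of entropy zero.
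\end{proof}

\begin{proof}[Proof of Corollary \ref{seq}]
Take a diagonal block with joint spectral radius $\rho$. By Theorem \ref{main} and the ergodic decomposition, it has an ergodic maximizing measure $\mu$ of entropy zero. In an extremal norm for the block, the logarithm of the norm of a product of length $n$ is at most $n\log\rho$, and by subadditivity its mean is at least $n\log\rho$. So equality holds almost surely, and (1) holds for almost every $x$.

At most $e^{\varepsilon n}$ words of length $n$ have probability at least $e^{-\varepsilon n}$. The other words have total probability at most $H(x_{[0,n)})/(\varepsilon n)$, which tends to zero. By the ergodic theorem, (2) also holds for almost every $x$.
\end{proof}

\section{Conclusion}

We have shown that a weak form of the finiteness conjecture holds for all rational matrices: the joint spectral radius is always attained by a stationary product of entropy zero. In particular, if such a set has only one maximizing measure, then this measure has entropy zero.

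Our argument leaves two questions open. The first is whether the zero entropy property holds for all finite sets of real or complex matrices. The assumption on the entries was needed only for Theorem \ref{reroute}, and so it would be enough to extend that theorem. The second is whether the exceptional positions in Corollary \ref{seq} can be removed. A measure of entropy zero may have a support of positive topological entropy, so we do not obtain an optimal sequence of subexponential subword complexity. Theorem \ref{main} thus answers, for rational matrices, the measure-theoretic form of the question of \cite{HMS}, but not its topological form.

\end{document}
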